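# A short proof of the skewness-corrected tail approximation for sums of local statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Luo and Shao proved a Cramér-type moderate deviation theorem, with skewness correction, for sums of bounded local statistics. We give a short proof of their theorem at full strength. An induction that deletes one summand at a time bounds the logarithmic derivative of the moment generating function in a complex disc. Cauchy's estimate and one exponential tilt finish the proof. Apart from elementary complex analysis, the only result we quote is Esseen's smoothing inequality. The proof works for any dependency graph and gives the error term known for independent summands.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. Our goal is the following theorem.

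**Theorem 1** (Fang, Luo and Shao [6, Theorem 2.1]). *Let $X_1,\dots,X_m$ be independent. Let $W=\sum_{i=1}^n\xi_i$, where $\xi_i$ is a function of $(X_a)_{a\in I_i}$ for some $I_i\subset[m]$. Suppose that $E\xi_i=0$, $|\xi_i|\le\delta$ and $|I_i|\le s$ for all $i$, that each $a\in[m]$ lies in $I_i$ for at most $d$ indices $i$, and that $\operatorname{Var}W=1$. Put $\gamma=EW^3$ and $\varepsilon=mns^4d^4\delta^5$. Then for every $C_0>0$ and $0\le x\le C_0\varepsilon^{-1/2}$,*
$$
\left|\frac{P(W>x)}{(1-\Phi(x))e^{\gamma x^3/6}}-1\right|\le C\varepsilon(1+x^2),
$$
*where $C$ depends only on $C_0$.*

It is no harder to prove a stronger statement. Given a graph on $[n]$, let $A_i$ consist of $i$ and its neighbours, and put $A_U=\bigcup_{i\in U}A_i$. The graph is a *dependency graph* for $\xi_1,\dots,\xi_n$ if $(\xi_i)_{i\in U}$ is independent of $(\xi_j)_{j\notin A_U}$ for every $U\subset[n]$.

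**Theorem 2.** *Let $\xi_1,\dots,\xi_n$ be real random variables with $E\xi_i=0$ and $|\xi_i|\le\delta$, having a dependency graph with $|A_i|\le D$ for all $i$. Suppose that $W=\sum_i\xi_i$ has variance $1$. Put*
$$
\gamma=EW^3,\qquad L=\sum_{i=1}^nE|\xi_i|,\qquad \alpha=D^2\delta^2L .
$$
*Then for every $C_0>0$ and $0\le x\le C_0\alpha^{-1/2}$,*
$$
\left|\frac{P(W>x)}{(1-\Phi(x))e^{\gamma x^3/6}}-1\right|\le C\bigl(\alpha(1+x)+\alpha^2x^4\bigr), \tag{1}
$$
*where $C$ depends only on $C_0$.*

For standardized sums of bounded i.i.d. variables, $\alpha$ is of order $n^{-1/2}$. Then (1) is the classical bound $(1+x)/\sqrt n+x^4/n$ of [12, Chapter VIII], whereas Theorem 1 gives $(1+x^2)/\sqrt n$.

### Previous work

**Stein's method.** The proof of Theorem 1 in the 2019 preprint of [6] uses two propositions and nine lemmas. These include an exponential concentration inequality and estimates for a spline extension of the solution of a Poisson Stein equation.

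Liu and Zhang [11] treat unbounded locally dependent summands, without the skewness correction. Recently Liu, Liu and Lu [10] obtained a fourth-order expansion for bounded summands, under local dependence conditions weaker than ours. They use higher-order Stein identities, exponential tilting, and a recursive concentration inequality under the tilted measure.

**Cumulants.** The shortest earlier route that I know combines two substantial theorems.

- Féray, Méliot and Nikeghbali [8, Theorem 9.8] prove that the cumulants of $W$ satisfy $|\kappa_r|\le 2^{r-1}r^{r-2}nD^{r-1}\delta^r$. They bound joint cumulants by numbers of spanning trees and then count the trees. Janisch and Lehéricy [9, Lemma 5.1] sharpen this bound.
- The theory of Statulevičius and his school turns such bounds into tail expansions, using a saddle point and the Cramér–Petrov series. See Döring, Jansen and Schubert [4, Theorem 2.1].

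Together these yield estimates of the form (1). I therefore claim novelty for the proof below, rather than for the inequality.

**Zero-free discs.** Non-vanishing of $Ee^{zW}$ in a disc can also be proved by cluster expansion. On product spaces, Barvinok [1] obtains a disc larger than ours by a factor of order $\sqrt s$, through an induction on the angles between conditional expectations.

### What is new

The main new step is the proof of Lemma 3. It shows that $M(z)=Ee^{zW}$ satisfies $|M'(z)|\le 3L|M(z)|$ in a disc, using only the triangle inequality and the definition of a dependency graph. This one estimate replaces the Stein expansions and concentration inequalities of [6, 10], and the partition and tree combinatorics of [8]. It needs no cluster expansion and no control of angles.

The rest is Cramér's classical change of measure, carried out in full. We tilt at $x$ itself, so no saddle-point equation or Cramér–Petrov series is needed.

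Induction on ratios under deletion goes back to the Lovász local lemma [5] and to Dobrushin's treatment of polymer models [3]; see Scott and Sokal [13]. The closest relative of our induction hypothesis that I know is Statement II in Barvinok [2, Section 3.1]. It has a factor of the same form $(1+1/D)^k$, but it is proved under different assumptions and jointly with an angle estimate.

## 2. The key lemma

In Sections 2 and 3 we work in the setting of Theorem 2. Note that $D\ge1$, and that $M(z)=Ee^{zW}$ is entire because $W$ is bounded.

**Lemma 3.** *If $z\in\mathbb C$ and $|z|\le 1/(10D\delta)$, then $M(z)\ne0$ and $|M'(z)|\le 3L\,|M(z)|$.*

*Proof.* Fix $z$ and put $\lambda=1+1/D$, so that $\lambda^D<3$. For $S\subset[n]$ write
$$
\langle F\rangle_S=E\Bigl[F\prod_{i\in S}e^{z\xi_i}\Bigr].
$$
We prove by induction on $|S|$ that $\langle1\rangle_S\neq0$ and that
$$
|\langle F\rangle_S|\le\lambda^{|S\cap A_U|}\,E|F|\;|\langle1\rangle_S| \tag{2}
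$$
for every $U\subset[n]$ and every bounded measurable complex function $F$ of $(\xi_i)_{i\in U}$. This suffices, because $M(z)=\langle 1\rangle_{[n]}$ and $M'(z)=\sum_i\langle\xi_i\rangle_{[n]}$, and we can apply (2) with $U=\{i\}$ and $F=\xi_i$.

The case $S=\emptyset$ is trivial. Otherwise take any $j\in S$, and put $S'=S\setminus\{j\}$ and $G=e^{z\xi_j}-1$. Then
$$
|G|\le e^{1/(10D)}-1\le\frac1{10D-1}\le\frac1{9D}.
$$
The product $FG$ is a function of $(\xi_i)_{i\in U\cup\{j\}}$, and $|S'\cap A_{U\cup\{j\}}|\le|S'\cap A_U|+D$. So the induction hypothesis gives
$$
|\langle F\rangle_S-\langle F\rangle_{S'}|=|\langle FG\rangle_{S'}|\le\frac1{3D}\,\lambda^{|S'\cap A_U|}\,E|F|\;|\langle1\rangle_{S'}|. \tag{3}
$$
The case $F=1$, $U=\emptyset$ of (3) shows that
$$
|\langle1\rangle_S|\ge\Bigl(1-\frac1{3D}\Bigr)|\langle1\rangle_{S'}|>0. \tag{4}
$$

Let $k=|S\cap A_U|$. If $k=0$, independence gives $\langle F\rangle_S=EF\cdot\langle1\rangle_S$, and (2) holds. If $k\ge1$, choose $j$ in $S\cap A_U$, so that $|S'\cap A_U|=k-1$. By (3), the induction hypothesis for $\langle F\rangle_{S'}$, and then (4),
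$$
|\langle F\rangle_S|\le\Bigl(1+\frac1{3D}\Bigr)\lambda^{k-1}E|F|\;|\langle1\rangle_{S'}|
\le\frac{3D+1}{3D-1}\,\lambda^{k-1}E|F|\;|\langle1\rangle_S|.
$$
Since $\frac{3D+1}{3D-1}=1+\frac2{3D-1}\le\lambda$, this proves (2). ∎

## 3. Proof of Theorem 2

We use Esseen's smoothing inequality [7, Section XVI.3, Lemma 2] in the following form. If $Y$ has mean zero and characteristic function $f$, then for all $v,T>0$,
$$
\sup_y\bigl|P(Y\le y)-\Phi(y/\sqrt v)\bigr|\le\frac1\pi\int_{-T}^T\frac{|f(t)-e^{-vt^2/2}|}{|t|}\,dt+\frac{24}{\pi T\sqrt{2\pi v}}. \tag{5}
$$
Constants implied by $O(\cdot)$ are absolute.

**Step 1: Cauchy's estimate.** We have
$$
1=\operatorname{Var}W=\sum_i\sum_{j\in A_i}E\xi_i\xi_j\le D\delta L,\qquad\text{and hence}\qquad D\delta\le\alpha. \tag{6}
$$
By Lemma 3, $M$ has an analytic logarithm $K$ on $|z|\le1/(10D\delta)$, with $K(0)=0$ and $|K'|\le3L$. Also $K'(0)=0$, $K''(0)=1$ and $K'''(0)=\gamma$.

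Apply Cauchy's estimate to $K'$ on discs of radius $1/(20D\delta)$. For $|z|\le1/(20\alpha)$ it gives, using (6),
$$
|K'''(z)|\le 6L(20D\delta)^2=2400\,\alpha,\qquad |K^{(4)}(z)|\le18L(20D\delta)^3=O(\alpha^2). \tag{7}
$$

Put $T=1/(4800\alpha)$. The case $x>T$ of (1) is trivial. Indeed, $\alpha x^2\le C_0^2$ then forces $x\le4800C_0^2$, and $|\gamma|x^3\le2400C_0^2x$ by (7). So the left side of (1) is bounded in terms of $C_0$, while $\alpha x>1/4800$. The case $x=0$ follows from the case $x>0$ by right-continuity.

Assume from now on that $0<x\le T$. Put $u=K'(x)-x$ and $v=K''(x)$. Taylor's formula and (7) give
$$
u=O(\alpha x^2),\qquad |v-1|\le2400\,\alpha x\le\tfrac12,\qquad K(x)=\frac{x^2}2+\frac{\gamma x^3}6+O(\alpha^2x^4). \tag{8}
$$

**Step 2: the tilted law is nearly normal.** Define a probability measure $Q$ by $dQ=e^{xW-K(x)}\,dP$. Under $Q$, the variable $W-K'(x)$ has mean zero. For $|t|\le T$, its characteristic function is
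$$
f(t)=e^{K(x+it)-K(x)-itK'(x)}=e^{-vt^2/2+\rho(t)},
$$
where $|\rho(t)|\le400\,\alpha|t|^3\le t^2/12$ by Taylor's formula and (7). Since $|e^\rho-1|\le|\rho|e^{|\rho|}$ and $v\ge\frac12$,
$$
|f(t)-e^{-vt^2/2}|\le400\,\alpha|t|^3e^{-t^2/6}\qquad(|t|\le T).
$$
Thus the right side of (5) is $O(\alpha)$. Let $g$ be the normal density with mean $u$ and variance $v$. Since $W-x=(W-K'(x))+u$, we obtain, uniformly in $r>0$,
$$
Q(0<W-x\le r)=\int_0^rg(y)\,dy+O(\alpha).
$$
Averaging over $r$ with the probability density $xe^{-xr}$ on $(0,\infty)$ gives
$$
J:=E_Q\bigl[e^{-x(W-x)}\mathbf 1_{\{W>x\}}\bigr]=\int_0^\infty e^{-xy}g(y)\,dy+O(\alpha). \tag{9}
$$

**Step 3: undoing the tilt.** For $y\ge0$,
$$
|g(y)-\phi(y)|\le|g(y)-\phi(y-u)|+|\phi(y-u)-\phi(y)|=O\bigl(|v-1|+u^2+|u|y\bigr).
$$
For the first difference we used that the derivative of a normal density with respect to its variance is uniformly bounded when the variance is at least $\frac12$. For the second we used $|e^{-a}-e^{-b}|\le|a-b|$ for $a,b\ge0$.

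By (8), replacing $g$ by $\phi$ in (9) therefore costs
$$
O\Bigl(\frac{|v-1|+u^2}{x}+\frac{|u|}{x^2}\Bigr)=O(\alpha+\alpha^2x^3).
$$
Hence $J=\Psi+O(\alpha+\alpha^2x^3)$, where
$$
\Psi:=\int_0^\infty e^{-xy}\phi(y)\,dy=e^{x^2/2}(1-\Phi(x)).
$$
Restricting this integral to $y\le1/(1+x)$ shows that $\Psi\ge e^{-1}\phi(1)/(1+x)$.

By the definition of $Q$, we have $P(W>x)=e^{K(x)-x^2}J$. With (8), this gives
$$
\frac{P(W>x)}{(1-\Phi(x))e^{\gamma x^3/6}}=e^{K(x)-x^2/2-\gamma x^3/6}\,\frac J\Psi
=e^{O(\alpha^2x^4)}\Bigl(1+O\bigl((1+x)(\alpha+\alpha^2x^3)\bigr)\Bigr).
$$
Since $\alpha^2x^4\le C_0^4$ and $\alpha^2x^3\le C_0^2\alpha x$, this proves (1). ∎

## 4. Proof of Theorem 1

Since $\operatorname{Var}W=1$, some $I_i$ is nonempty, so $s,d\ge1$. Join distinct $i$ and $j$ when $I_i\cap I_j\ne\emptyset$. This is a dependency graph with $|A_i|\le D:=sd$.

If $I_i=\emptyset$, then $\xi_i$ is a centred constant and hence zero. At most $md$ indices $i$ have $I_i\ne\emptyset$. So $L\le md\delta$, and also $L\le n\delta$. By (6),
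$$
\alpha\le\alpha\cdot D\delta L=D^3\delta^3L^2\le mns^3d^4\delta^5\le\varepsilon .
$$
Thus Theorem 2 applies whenever $0\le x\le C_0\varepsilon^{-1/2}$, and in this range
$$
\alpha(1+x)+\alpha^2x^4\le(2+C_0^2)\,\varepsilon\,(1+x^2).
$$
This proves Theorem 1. ∎

## 5. Two by-products

**Cumulant bounds.** Cauchy's estimate for $K'$ at the origin gives
$$
|\kappa_r(W)|=|K^{(r)}(0)|\le3L\,(r-1)!\,(10D\delta)^{r-1}\qquad(r\ge1).
$$
Since $L\le n\delta$ and $(r-1)!\le r^{r-2}$, Lemma 3 also reproves the cumulant bound of [8], up to a factor $3\cdot5^{r-1}$.

**Sparse runs.** Let $n>k>1$ and let $X_1,\dots,X_n$ be i.i.d. Bernoulli$(p)$, indexed cyclically. Put $\xi_i=(X_i\cdots X_{i+k-1}-p^k)/\sigma$, with $\sigma$ chosen so that $\operatorname{Var}W=1$. All covariances are nonnegative, so $\sigma^2\ge np^k(1-p^k)$ and $L=2np^k(1-p^k)/\sigma\le2\sigma$. With $D=2k$ and $\delta=1/\sigma$, Theorem 2 applies with $\alpha\le8k^2/\sigma$ for every $p\in(0,1)$. The parameter in Theorem 1 is $\varepsilon=n^2k^8/\sigma^5$, which is much larger when $p$ is small.
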